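# Fitting ideals and multiple points of maps of arbitrary corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $r$-fold points of a finite map of codimension one are defined by a Fitting ideal of the direct image of the structure sheaf. In the expected codimension, this scheme is known to be Cohen–Macaulay for maps of corank one, and for double and triple points. Over the complex numbers, we prove that it is Cohen–Macaulay for every $r$ when the corank is at most two, and for every corank when $r\le 7$. The bound seven is sharp: there is a map germ $(\mathbb C^{14},0)\to(\mathbb C^{15},0)$ whose multiple-point schemes have the expected dimensions and whose scheme of eightfold points is not Cohen–Macaulay.

## 1. Introduction

Let $\phi:X\to Y$ be a finite map of codimension one, for instance a parameterization of a hypersurface. The points of $Y$ with at least $r$ preimages, counted with multiplicity, form the support of the scheme
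$$N_r:=V\big(\operatorname{Fitt}_{r-1}(\phi_*\mathcal O_X)\big)\subset Y,$$
whose expected codimension is $r$. This definition commutes with base change and is well suited to computation. For parameterized surfaces, Botbol, Busé and Chardin [BBC] obtain these ideals as minors of matrices of syzygies.

To count multiple points with $N_r$, one needs it to be Cohen–Macaulay. This property excludes embedded components, makes $N_r$ flat in families, and guarantees that its length is preserved under perturbation. It does not follow from the theory of generic determinantal ideals, since a square matrix has corank $r$ in expected codimension $r^2$.

Mond and Pellikaan [MP] proved the Cohen–Macaulay property for double points, and for triple points of germs with Gorenstein source; see [NPV] for multi-germs. For maps of corank one it holds for all $r$, by work of Gruson and Peskine [GP], Mond and Pellikaan [MP], and Kleiman, Lipman and Ulrich [KLU]. These proofs rest on rewriting the Fitting ideal as a determinantal ideal of generic height. As far as we know, no general result was available for $r\ge4$ in corank two or more.

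We work with finite maps of complex analytic spaces, which covers complex algebraic varieties, and we assume:

$(\mathcal H)$ $Y$ is Cohen–Macaulay and, locally on $X$, the map $\phi$ is the projection of a subspace of $Y\times\mathbb C^N$ defined by $N+1$ equations.

This holds whenever $X$ and $Y$ are smooth and $\dim Y=\dim X+1$. The *corank* of $\phi$ over $y$ is the largest embedding dimension of the fiber $\phi^{-1}(y)$ at one of its points.

**Theorem 1.** *Assume $(\mathcal H)$, and let $y\in N_r$ be a point at which $N_r$ has codimension at least $r$. Then $N_r$ is Cohen–Macaulay of codimension $r$ at $y$ in each of the following cases:*

(a) *the corank of $\phi$ over $y$ is at most $2$, and $r$ is arbitrary;*

(b) *$r\le7$, and the corank is arbitrary.*

**Theorem 2.** *There is a finite map germ $(\mathbb C^{14},0)\to(\mathbb C^{15},0)$ such that $N_r$ has pure dimension $15-r$ for $1\le r\le15$ and $N_8$ is not Cohen–Macaulay.*

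The proofs study the ideal of $N_{r+1}$ in $N_r$ for a generic map. In corank two, this ideal is the direct image of a line bundle on a Hilbert scheme, and we control it by duality and linkage. In higher corank, we compare it with a complex built from symmetric functions of $r$ points that vanish when two points collide. This complex has the required length when $\binom{r-1}2\le 2r-2$, that is, for $r\le6$. The failure of the inequality at $r=7$ produces Theorem 2. We do not treat positive characteristic, and the question for $r\ge8$ is left open in coranks $3$ to $13$.

Section 2 reduces the problem to a generic map, and Section 3 treats corank two. Section 4 constructs the complexes just mentioned. They are used in Section 5 to prove Theorem 1(b) and in Section 6 to prove Theorem 2. Section 7 returns to parameterizations.

## 2. Fitting ideals of the generic map

### 2.1. Conventions

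We write $M[j]$ for a module placed in homological degree $j$. For a complex $K$, the inequality $\operatorname{pd}K\le h$ means that $K$ is quasi-isomorphic to a bounded complex of finite projective modules vanishing in homological degrees $>h$. A module is *perfect* if its grade equals its projective dimension. Two classical facts will be used.

* *Acyclicity lemma* [PS]. Over a Cohen–Macaulay ring, let $0\to F_h\to\dots\to F_0$ be a complex of finite projective modules. If its higher homology is supported in codimension at least $h$, then this homology vanishes.
* *Generic perfection* [BV, Theorem 3.5]. Let $M$ be a perfect $A$-module of grade $r$ and let $\Lambda$ be a noetherian $A$-algebra. If $M\otimes\Lambda$ is nonzero of grade at least $r$, then it is perfect of grade $r$ and $\operatorname{Tor}^A_{>0}(M,\Lambda)=0$.

### 2.2. The generic map

Fix $n\ge2$ and integers $d_0\ge d\ge22$. We always take $d>r$. In the variables $x=(x_1,\dots,x_n)$, let $f_0$ be the generic polynomial of degree $<d_0$, and set
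$$f_i=x_i^d+(\text{generic polynomial of degree}<d),\qquad 1\le i\le n .$$
Let $A$ be the polynomial ring over $\mathbb C$ on all the coefficients, and put
$$\mathcal Y=\operatorname{Spec}A,\qquad P=A[x]/(f_1,\dots,f_n),\qquad B=P/(f_0),\qquad \mathfrak F_i=\operatorname{Fitt}^A_i(B).$$
The algebra $P$ is free of rank $m=d^n$ over $A$, and $\operatorname{Hom}_A(P,A)\simeq P$. Multiplication by $f_0$ on $P$ is a free resolution of $B$.

**Lemma 3.** *Assume $(\mathcal H)$, let $\Lambda=\widehat{\mathcal O}_{Y,y}$, and suppose that the corank over $y$ is at most $n$. For suitable $d$ and $d_0$, which can be taken arbitrarily large, there is a map $A\to\Lambda$ with $B\otimes_A\Lambda\simeq(\phi_*\mathcal O_X)_y\otimes\Lambda$.*

*Proof.* After eliminating or adding variables, each local factor of the right-hand side is a quotient of $\Lambda[[x_1,\dots,x_n]]$ by $n+1$ elements. Place these factors at distinct points of $\mathbb C^n$. The algebra becomes $\Lambda[x]/I$, where $I/I^2$ is generated by elements $h_0,\dots,h_n\in I$.

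Choose monic polynomials $p_i(x_i)\in I$ of a common degree, and specialize $f_i$ to $h_i+p_i^k$ for $1\le i\le n$, with $k\gg0$. In each local factor of $P\otimes\Lambda$, the ideal $I$ is either the unit ideal or, by Nakayama's lemma, generated by $h_0$. So $I$ becomes principal in $P\otimes\Lambda$, and we specialize $f_0$ to a generator. ∎

By generic perfection, Theorem 1 now reduces to showing that $A/\mathfrak F_{r-1}$ is perfect of grade $r$, for $n=2$ in case (a) and for all $n$ in case (b). From now on $N_r$ refers to the generic map, unless another map is specified. Let $\Sigma_k\subset\mathcal Y$ be the locus over which the corank is at least $k$. The Jacobian matrix is a generic $(n+1)\times n$ matrix, so for $1\le k\le n$ this locus is irreducible of codimension $k^2+k+1$. Thus $\Sigma_2,\Sigma_3,\Sigma_4$ have codimensions $7,13,21$ when they are nonempty.

**Lemma 4.** *The set $N_r$ is the union of an irreducible variety $N_r^\circ$ of codimension $r$ and a subset of $\Sigma_4$. The scheme $N_r$ is smooth outside $N_{r+1}\cup\Sigma_4$.*

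*Proof.* Let $W_r\subset\operatorname{Hilb}^r(\mathbb A^n)\times\mathcal Y$ parameterize the subschemes of length $r$ of the fibers. Since $d>r$, it is an affine subbundle of codimension $r(n+1)$ over $\operatorname{Hilb}^r(\mathbb A^n)$. The projection $W_r\to\mathcal Y$ is proper with image $N_r$. Outside $N_{r+1}$ it is an isomorphism onto $N_r$, because both schemes represent the condition that $B$ be locally free of rank $r$.

Let $N_r^\circ$ be the image of the part of $W_r$ lying over the smoothable component. It is irreducible, and it has codimension $r$ because a fiber has only finitely many reduced subschemes.

A finite local scheme defined by four equations in three variables is either a complete intersection or linked to a Gorenstein scheme of codimension three. By [Wat] it lies in the linkage class of a complete intersection. It is therefore smoothable and unobstructed (see [JRS, §5]). A smoothable scheme contains smoothable subschemes of every smaller length. Both assertions follow. ∎

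Suppose that $n\le3$ or $r\le20$, and let $\eta_r$ be the generic point of $N_r^\circ$. By Lemma 4, the module $\bigwedge^r_AB$ has length one at $\eta_r$. Define
$$Q_r:=\text{the image of }\big(\textstyle\bigwedge^rB\big)^{\otimes2}\text{ in its localization at }\eta_r .$$
It is the unique quotient of $(\bigwedge^rB)^{\otimes2}$ whose only associated prime is $\eta_r$.

**Lemma 5.** *If $A/\mathfrak F_{r-1}$ is perfect of grade $r$, there is an exact sequence*
$$0\to Q_r\to A/\mathfrak F_{r-1}\to A/\mathfrak F_r\to0. \tag{1}$$
*Consequently, if $Q_1,\dots,Q_r$ are perfect, then $A/\mathfrak F_r$ is perfect of grade $r+1$.*

*Proof.* Let $\Psi$ be the matrix of $f_0$ on $P$. The cokernels of $\Psi$ and of its transpose are both isomorphic to $B$. The ideal $\mathfrak F_r$ is generated by the determinants obtained by bordering $\Psi$ with $r$ columns, $r$ rows and a zero block. If a bordering column lies in the image of $\Psi$, a column operation and Laplace expansion show that the determinant lies in $\mathfrak F_{r-1}$. The same holds for rows. This gives a surjection $(\bigwedge^rB)^{\otimes2}\to\mathfrak F_r/\mathfrak F_{r-1}$.

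The target is a nonzero submodule of $A/\mathfrak F_{r-1}$, so its only associated prime is $\eta_r$. This proves (1). The last assertion follows by induction, starting from the principal ideal $\mathfrak F_0$. ∎

## 3. Maps of corank two

Write $\operatorname{Hilb}^r=\operatorname{Hilb}^r(\mathbb A^2)$. It is smooth and irreducible of dimension $2r$, with trivial canonical bundle. Let $\mathcal T$ be its tautological bundle and $\mathcal O(1)=\det\mathcal T$. Haiman [Hai] proved that $\mathcal T^{\otimes l}$ has no higher cohomology and determined its sections. In particular, $H^0(\mathcal O(1))$ is the space of alternating polynomials in $r$ points of the plane, and $H^0(\mathcal O(2))$ is spanned by products of two of them.

We need a bound that allows one dual factor. Its proof uses the weight argument of Teleman [Tel] and Halpern-Leistner [HL]; see [Ma] for a related application to Hilbert schemes.

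**Lemma 6.** *For all $a,l\ge0$, one has $H^q(\operatorname{Hilb}^r,\bigwedge^a\mathcal T^*\otimes\mathcal T^{\otimes l})=0$ if $q\ge\max(a,1)$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $U=\mathbb C^r$, $G=GL(U)$ and
$$M=\{(\alpha,\beta,v,w)\}=\operatorname{End}(U)^2\oplus U\oplus U^* .$$
Let $K$ be the Koszul complex of the entries of $[\alpha,\beta]+vw$, and put $\mathcal K=K\otimes\bigwedge^aU^*\otimes U^{\otimes l}$. Let $M_s$ be the locus where $v$ generates, under $\alpha$ and $\beta$, a subspace of codimension $s$.

On the open set $M_0$, the complex $K$ resolves a principal $G$-bundle over $\operatorname{Hilb}^r$, and $U$ descends to $\mathcal T$ [Nak, Chapters 1–3]. So the cohomology to be bounded is that of $R\Gamma(M_0,\mathcal K)^G$. The complex $R\Gamma(M,\mathcal K)^G$ lies in cohomological degrees $\le0$. It therefore suffices to show that, for $s\ge1$, the local cohomology $R\Gamma_{M_s}(\mathcal K)^G$ lies in degrees $\le a$.

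Write $U=U'\oplus U''$ with $\dim U''=s$. Let $\Pi$ be the stabilizer of $U'$, and let $M'_s$ be the locus where $v$ generates $U'$. Then $M_s=G\times^\Pi M_s'$ is smooth. Its normal bundle $\mathcal N$ is the cokernel of
$$\operatorname{Hom}(U',U/U')\to\operatorname{Hom}(U',U/U')^2\oplus U/U',\qquad \xi\mapsto([\xi,\alpha],[\xi,\beta],\xi v),$$
which is injective because $v$ generates $U'$. The rank of $\mathcal N$ is $c=s(r-s)+s$. The local cohomology has an increasing exhaustive filtration with quotients
$$R\Gamma\big(\Pi,\,R\Gamma(M_s',\operatorname{Sym}^k\mathcal N\otimes\det\mathcal N\otimes\mathcal K)\big)[-c],\qquad k\ge0.$$
Cohomology of $\Pi$ is the Lie algebra cohomology of its nilradical $\mathfrak u$, followed by invariants under $GL(U')\times GL(U'')$.

Consider weights for the center of $GL(U'')$.

* The functions on $M'_s$, the space $\bigwedge\mathfrak u^*$ and the space $U^{\otimes l}$ have weights $\ge0$.
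* The bundle $\operatorname{Sym}^k\mathcal N\otimes\det\mathcal N$ has weight $c+k$.
* The generators of $K$ have weights $\ge-s(r-s)$.
* The space $\bigwedge^aU^*$ has weights $\ge-s$.

An invariant has total weight zero, so $k=0$ and all these bounds are attained. The resulting factor $\det\operatorname{Hom}(U',U'')^*$ of $K$ lies in homological degree $s(r-s)$. Together with the factor $\det U''^*$ of $\bigwedge^aU^*$, it cancels $\det\mathcal N$. Hence
$$R\Gamma_{M_s}(\mathcal K)^G\simeq R\Gamma\big(\operatorname{Hilb}^{r-s},\textstyle\bigwedge^{a-s}\mathcal T^*\otimes\mathcal T^{\otimes l}\big)\otimes K''[-s].$$
Here $K''$ is the invariant part of the Koszul complex of the commutator on $\operatorname{End}(U'')^2$, so it lies in cohomological degrees $\le0$. The right-hand side is zero for $s>a$. For $s\le a$, by induction, it lies in degrees at most $s+\max(a-s-1,0)\le a$. ∎

Put $\mathcal F=\mathcal O(2)\otimes\bigwedge(\mathcal T^*\otimes\mathbb C^3)$. It is the sum of the bundles
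$$\mathcal F_{a,b,c}=\mathcal O(2)\otimes\textstyle\bigwedge^a\mathcal T^*\otimes\bigwedge^b\mathcal T^*\otimes\bigwedge^c\mathcal T^*\simeq\bigwedge^a\mathcal T^*\otimes\bigwedge^{r-b}\mathcal T\otimes\bigwedge^{r-c}\mathcal T .$$
By Lemma 6 and symmetry,
$$q\ge1\ \text{ and }\ H^q(\mathcal F_{a,b,c})\ne0\quad\Longrightarrow\quad a,b,c\ge q+1. \tag{2}$$

**Proposition 7** (corank two). *Let $n=2$ and $d_0\ge2d$. Then $R\Gamma(W_r,\mathcal O(2))=Q_r$, and $Q_r$ is perfect of grade $r$.*

*Proof.* The variety $W_r$ is smooth and irreducible. It is the zero scheme of the regular section $(f_0,f_1,f_2)$ of $\mathcal T^3$ on $\operatorname{Hilb}^r\times\mathcal Y$. Its canonical bundle is therefore $\mathcal O(3)$, and $\mathcal F\otimes A$, with the Koszul differential, resolves $\mathcal O_{W_r}(2)$.

By (2), $\mathcal O_{W_r}(2)$ has no higher cohomology, and its module of sections is a quotient of $H^0(\operatorname{Hilb}^r,\mathcal O(2))\otimes A$. By Haiman's theorem this module is a quotient of $(\bigwedge^rB)^{\otimes2}$. Its only associated prime is $\eta_r$, so it equals $Q_r$. Grothendieck duality now gives
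$$\operatorname{Ext}_A^{r+q}(Q_r,A)\simeq H^q(W_r,\mathcal O(1)).$$
We must show that these groups vanish for $q>0$.

Let $\mathcal Y'$ be the parameter space of $(f_1,f_2)$, and let $Z_k\subset\operatorname{Hilb}^k\times\mathcal Y'$ be the zero scheme of $(f_1,f_2)$. It parameterizes the quotient algebras of $P$ of rank $k$. Since $P$ is self-dual, taking annihilators gives an isomorphism $Z_r\simeq Z_{m-r}$. If $\mathcal T'$ is the tautological bundle of $\operatorname{Hilb}^{m-r}$, we obtain an exact sequence
$$0\to\mathcal T'^*\to P\to\mathcal T\to0$$
on $Z_r$. In particular $\det\mathcal T'\simeq\mathcal O(1)$.

As $d_0\ge2d$, the polynomials of degree $<d_0$ span $P$. So $W_r$ is the product of the total space of $\mathcal T'^*$ with an affine space, and it is enough to prove
$$H^q(Z_{m-r},\det\mathcal T'\otimes\operatorname{Sym}^k\mathcal T')=0\qquad(q>0,\ k\ge0).$$
Now $Z_r$ is an affine bundle over $\operatorname{Hilb}^r$ and has dimension $\dim\mathcal Y'$. Hence $Z_{m-r}$ has this dimension too, and its Koszul complex in $\operatorname{Hilb}^{m-r}\times\mathcal Y'$ is a resolution. After twisting, the term of homological degree $j$ is the sum of the bundles
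$$\textstyle\bigwedge^a\mathcal T'^*\otimes\bigwedge^{m-r-b}\mathcal T'\otimes\operatorname{Sym}^k\mathcal T',\qquad a+b=j.$$
By Lemma 6 it has no cohomology in degrees $>j$. This gives the required vanishing. ∎

Theorem 1(a) follows from Proposition 7, Lemmas 3 and 5, and generic perfection.

## 4. Symmetric functions vanishing on the diagonals

In higher dimension the Hilbert scheme is singular, and we replace it by the ideal of symmetric functions vanishing on the diagonals. Resolutions of this ideal for small $r$ were studied by Scala [Sc2]. Here we treat it as a functor, so that it can be evaluated on a Koszul algebra.

### 4.1. A complex of Schur functors

Let $V=\mathbb C^{n|c}$ be a vector space with $n$ even and $c$ odd basis vectors, and let $S=\operatorname{Sym}V$ be the free graded-commutative algebra on $V$. By [BR], the Schur functor $\mathbb S_\lambda(V)$ is nonzero exactly when $\lambda_{n+1}\le c$. In that case, if $c>0$, it contains a vector of degree $\max(0,\lambda'_c-n)$ in the last odd variable, where $\lambda'$ is the conjugate partition.

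Set $E_0=\mathbb C$, $E_1=S$ and, for $r\ge2$,
$$E_r=\ker\big((S^{\otimes r})^{\mathfrak S_r}\to S^{\otimes(r-1)}\big),$$
where the map multiplies the first two factors. Let $\operatorname{Alt}_r\subset S^{\otimes r}$ be the space of alternating tensors. Then $\operatorname{Alt}_r^2\subset E_r$.

The inclusions $E_{a+b}\subset E_a\otimes E_b$ make $E=\bigoplus E_r$ a cocommutative coalgebra. Consider Quillen's differential graded Lie algebra of $E$ [Qui, Appendix B]. It is the free Lie algebra on a shift of $E_{>0}$, with the differential induced by the coproduct. Its component of weight $r$ is a complex
$$C_r:\qquad E_r=C_r^0\to C_r^1\to\dots\to C_r^{r-1}.$$
The term $C^p_r$ is a natural direct summand of the sum of the products $E_{r_0}\otimes\dots\otimes E_{r_p}$ with $r_k>0$ and $\sum r_k=r$. The differentials are linear over $(S^{\otimes r})^{\mathfrak S_r}$.

Let $\mathfrak h$ be the reflection representation of $\mathfrak S_r$. Separating the center of mass gives
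$$S^{\otimes r}=S\otimes\operatorname{Sym}(V\otimes\mathfrak h),\qquad E_r=S\otimes\bar E_r,\qquad C_r=S\otimes\bar C_r .$$
Put $L^i_r=H^i(\bar C_r)$ and $G^i_r=H^i(C_r)=S\otimes L^i_r$. Each $L_r^i$ is a sum of Schur functors of $V$. Their multiplicities can be computed on even spaces of large dimension.

**Proposition 8.** *Let $r\ge2$.*

(a) *If $\mathbb S_\lambda$ occurs in $L^i_r$, then $|\lambda|\le\binom r2-i$.*

(b) *One has $L^0_r=0$. If $r\ge3$, then $L^1_r=0$, and $\mathbb S_\lambda$ can occur in $L^2_r$ only if $\mathbb S_\lambda(\mathbb C^{r-2})^{\mathfrak S_{r-2}}\ne0$.*

(c) *The symmetric power of degree $\binom{r-1}2$ occurs in $L^{r-1}_r$.*

*Proof.* Take $V$ even. We first show that $L^i_r(V)$ has finite dimension. A point of $\operatorname{Sym}^r\mathbb A^n$ outside the small diagonal is a sum of two disjoint cycles, of degrees $a,b>0$. Near such a point, the étale map $\operatorname{Sym}^a\times\operatorname{Sym}^b\to\operatorname{Sym}^r$ pulls $C_r$ back to the component of weight $(a,b)$ of the Lie algebra of the coalgebra $E\otimes E$. Quillen's construction takes a tensor product of coalgebras to the product of their Lie algebras, up to quasi-isomorphism. So this mixed component is exact. Thus $L^i_r(V)$ is a finite module over $\bar R=\operatorname{Sym}(V\otimes\mathfrak h)^{\mathfrak S_r}$ supported at its graded maximal ideal $\mathfrak m$.

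Now take $n>r$. For $p\ge1$, the module $\bar C^p_r$ has depth at least $n$, because the relative centers of mass of the $p+1$ blocks are polynomial variables. Hence
$$L^i_r(V)\simeq H^i_{\mathfrak m}(\bar E_r)\qquad(i\le r-1).$$
The module $\bar E_r$ is the invariant part of an intersection of $\binom r2$ ideals generated by linear forms. By Derksen and Sidman [DS], an intersection of $k$ such ideals has regularity at most $k$. This proves (a).

Restriction to a diagonal, with the double point translated to the origin, gives an exact sequence
$$0\to\bar E_r\to\bar R\to R':=(S^{\otimes(r-2)})^{\mathfrak S_{r-2}} .$$
In particular $H^0_{\mathfrak m}(\bar E_r)=0$. Let $I$ be the image of the last map. For $r\ge3$, both $\bar R$ and $R'$ are Cohen–Macaulay of dimension $>3$. So $H^1_{\mathfrak m}(\bar E_r)=0$ and $H^2_{\mathfrak m}(\bar E_r)\simeq H^0_{\mathfrak m}(R'/I)$. Cauchy's formula for $R'$ gives (b).

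Finally take $V=\mathbb C$. Then $\bar R$ is a polynomial ring in $r-1$ variables, and each $E_a$ is generated by the discriminant, of degree $a(a-1)$. So $\bar C_r$ is a complex of free modules. By the acyclicity lemma, its only cohomology is $L^{r-1}_r(V)$. With the center of mass removed, the Hilbert series of $E_{r_0}\otimes\dots\otimes E_{r_p}$ is a rational function of degree $1+\sum r_k(r_k-3)/2$. This degree equals $\binom{r-1}2$ for $p=0$ and is smaller for $p>0$. So $L^{r-1}_r(\mathbb C)$ is nonzero in degree $\binom{r-1}2$, which proves (c). ∎

### 4.2. Evaluation on the Koszul algebra

Let $V=\mathbb C^{n|n+1}$, with even basis $x_1,\dots,x_n$ and odd basis $\epsilon_0,\dots,\epsilon_n$. With the differential $\partial\epsilon_i=f_i$, the algebra $\mathbf S=A\otimes S$ is the Koszul resolution of $B$. The derivation $\partial$ acts on all the constructions above. We obtain complexes of free $A$-modules
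$$\mathbf E_r=A\otimes E_r(V),\qquad \mathbf G^i_r=A\otimes G^i_r(V),\qquad \mathbf C_r=\operatorname{Tot}\big(A\otimes C_r(V)\big).$$
In the first two, the homological degree is the number of odd variables. In $\mathbf C_r$, the column $C_r^p$ is shifted by $-p$. Since $H_0(A\otimes\operatorname{Alt}_r)=\bigwedge^rB$, multiplication defines a map
$$\theta_r:\big(\textstyle\bigwedge^rB\big)^{\otimes2}\to H_0(\mathbf E_r).$$

**Lemma 9.** (a) *Filter $\mathbf G^i_r$ by the polynomial degree in $L^i_r$, so that the lowest degree gives a quotient. The associated graded complex is quasi-isomorphic to the sum, over the $\mathbb S_\lambda$ in $L_r^i$, of the Schur complexes $\mathbb S_\lambda(B^{n+1}\to B^n)$ of the Jacobian matrix. In particular,*
$$\operatorname{pd}\mathbf G^i_r\le1+\max|\lambda|,$$
*and $\mathbf G^i_r$ is exact outside $\Sigma_k$ if all these partitions satisfy $\lambda_k>k$.*

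(b) *Over any base $\mathbb C$-algebra, two Koszul algebras resolving the same algebra give homotopy equivalent complexes $\mathbf E_r$, compatibly with $\theta_r$.*

*Proof.* (a) Write $x^{(k)},\epsilon^{(k)}$ for the variables in the $k$-th tensor factor, and $\bar x,\bar\epsilon$ for their means. Up to terms of higher order in the relative variables,
$$\partial\bar\epsilon=f(\bar x),\qquad \partial(\epsilon^{(k)}-\bar\epsilon)=df(\bar x)\,(x^{(k)}-\bar x).$$
This identifies the graded complex. Each Schur complex consists of free $B$-modules in degrees at most $|\lambda|$, and $\operatorname{pd}B=1$. Outside $\Sigma_k$, the Jacobian complex is locally homotopy equivalent to one of the form $B^k\to B^{k-1}$. Its Schur complex is then exact if $\lambda_k>k$.

(b) Two free differential graded algebra resolutions in characteristic zero are homotopy equivalent, by homotopies that are algebra maps $\mathbf S\to\mathbf S\otimes\mathbb C[t,dt]$. The constructions $E_r$ and $\operatorname{Alt}_r$ are functorial in the algebra and commute with this extension of scalars. They therefore preserve homotopies. ∎

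The complex $\mathbf C_r$ is an iterated extension of the $\mathbf G^i_r[-i]$. It also fits into an exact sequence
$$0\to\mathbf C_r^{\ge1}\to\mathbf C_r\to\mathbf E_r\to0. \tag{3}$$
If $\operatorname{pd}\mathbf E_a\le a$ for all $a<r$, then the description of $C^p_r$ gives
$$\operatorname{pd}\mathbf C_r^{\ge1}\le r-1,\qquad \operatorname{pd}\mathbf E_r\le\max\big(r,\ \max\{1+|\lambda|-i:\mathbb S_\lambda\subset L^i_r\}\big). \tag{4}$$

### 4.3. Comparison with the Hilbert scheme of the plane

**Proposition 10.** *Let $V=\mathbb C^{2|3}$.*

(a) *One has $H^0(\operatorname{Hilb}^r,\mathcal F)=E_r(V)$.*

(b) *If $2\le r\le6$, then $\mathcal F$ has no higher cohomology, and $L^i_r(V)=0$ for $i\le r-2$.*

(c) *If $r=7$, then $H^q(\mathcal F)\simeq G^{q+1}_7(V)$ for $1\le q\le4$, and $H^q(\mathcal F)=0$ for $q\ge5$. Every $\mathbb S_\lambda$ occurring in $L^i_7$ with $i\le5$ has $\lambda_3\ge3$.*

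*These identifications commute with the Koszul differentials.*

*Proof.* (a) Over ordered configurations of distinct points, $\mathcal T$ is the permutation bundle and $\mathcal O(2)$ is trivial. So the sections of $\mathcal F$ over the locus of reduced subschemes form the module $(S^{\otimes r})^{\mathfrak S_r}$.

It remains to test regularity at the generic point of the boundary divisor, where two points collide. On the blowup of the corresponding diagonal, let $t$ be a local equation of the exceptional divisor, and put $\delta_i=\epsilon_i^{(1)}-\epsilon_i^{(2)}$. There $\mathcal O(2)$ is generated by $t^2$, and the relative parts of the three copies of $\mathcal T^*$ are generated by the $\delta_i/t$. So an invariant $\sum_Ig_I\delta^I$ is regular exactly when each $g_I$ vanishes to order at least $2-|I|$ on the diagonal. Under the transposition, $g_I$ has parity $|I|$. The only condition is therefore that $g_\emptyset$ vanish on the diagonal, and this is the definition of $E_r(V)$.

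(b), (c) Let $2\le r\le7$, and assume the vanishing in (b) for smaller $r$. Away from the small diagonal, $(\operatorname{Hilb}^r,\mathcal F)$ is étale locally over the symmetric product a product of smaller such pairs. So $H^{>0}(\mathcal F)$ is supported on the small diagonal.

Write $\mathcal T=\mathcal O\oplus\mathcal T_0$, using the trace. By (2), a summand $\mathcal O(2)\otimes\bigwedge^a\mathcal T_0^*\otimes\bigwedge^b\mathcal T_0^*\otimes\bigwedge^c\mathcal T_0^*$ can have cohomology in a degree $q\ge\max(1,r-2)$ only if $a=b=c=r-1$. This summand is $\mathcal O(-1)$. It has no higher cohomology, by duality over $\operatorname{Sym}^r\mathbb A^2$, because $R\Gamma(\mathcal O(1))=\operatorname{Alt}_r(\mathbb C^2)$ is a maximal Cohen–Macaulay module. Hence $H^q(\mathcal F)=0$ for $q\ge\max(1,r-2)$.

Projection to one coordinate gives a map $\operatorname{Hilb}^r\to\operatorname{Sym}^r\mathbb A^1$. Its fibers have dimension $r$, since the punctual Hilbert scheme of length $k$ has dimension $k-1$. It is therefore flat. Let $\mathfrak n$ be the ideal of the small diagonal of $\operatorname{Sym}^r\mathbb A^1$, which is generated by a regular sequence of length $r-1$. Flatness gives $H^i_{\mathfrak n}(R\Gamma(\mathcal F))=0$ for $i\le r-2$. It follows that
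$$H^q(\mathcal F)\simeq H^{q+1}_{\mathfrak n}(E_r)\qquad(1\le q\le r-3).$$
For $a<r$, flatness and the inductive vanishing show that $E_a(V)$ is flat over $\operatorname{Sym}^a\mathbb A^1$. So each $C^p_r$ with $p\ge1$ is flat over $\operatorname{Sym}^r\mathbb A^1$. The cohomology of $C_r$ is $\mathfrak n$-torsion by Proposition 8(a). Hence $H^i_{\mathfrak n}(E_r)\simeq G^i_r$ for $i\le r-2$, and
$$H^{i-1}(\mathcal F)\simeq S\otimes L^i_r(V)\qquad(2\le i\le r-2). \tag{5}$$
These isomorphisms are natural for the operators $\sum_kp(x^{(k)})\,\partial/\partial\epsilon_j^{(k)}$, so they commute with the Koszul differentials.

Suppose that $\mathbb S_\lambda$ occurs in $L^i_r$ with $i\le r-2$, and that $\mathbb S_\lambda(V)\neq0$. Then $i\ge2$ by Proposition 8(b). By (2) and (5), every vector of $\mathbb S_\lambda(V)$ has degree at least $i$ in each odd variable. So $\lambda'_3\ge i+2$. Since $\mathbb S_\lambda(V)=0$ means $\lambda_3\ge4$, this proves (c).

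If $r\le6$, the inequalities $3(i+2)\le|\lambda|\le\binom r2-i$ leave only $r=6$, $i=2$ and
$$\lambda=(3,3,3,3),\quad(4,3,3,3),\quad(3,3,3,3,1).$$
As representations of $\mathfrak S_4$, the corresponding spaces $\mathbb S_\lambda(\mathbb C^4)$ are $\operatorname{sgn}$, $\operatorname{sgn}\otimes\mathbb C^4$ and $0$. None has an invariant, so Proposition 8(b) excludes them. Together with (5), this proves (b). ∎

**Corollary 11.** *Let $n$ be arbitrary and $r\le7$. Outside $\Sigma_3$, the map $\theta_r$ induces an isomorphism $Q_r\simeq H_0(\mathbf E_r)$. There, $H_j(\mathbf E_r)=0$ for $j>0$, except possibly when $r=7$ and $j\ge4$, in which case it is supported on $\Sigma_2$.*

*Proof.* First let $n=2$ and $d_0\ge2d$. The Koszul resolution $\mathcal F\otimes A$ has hypercohomology $Q_r$, by Proposition 7, and its complex of global sections is $\mathbf E_r$. So the cone $T$ of $\mathbf E_r\to Q_r$ is an iterated extension of the rows $(H^q(\mathcal F)\otimes A)[-q]$ with $q\ge1$.

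These rows vanish for $r\le6$. For $r=7$, they lie in homological degrees at least $3(q+1)-q\ge5$, by (2). They are exact outside $\Sigma_2$, by Proposition 10(c) and Lemma 9(a).

In general, let $\Lambda$ be the completion of $A$ at a closed point outside $\Sigma_3$. By Lemmas 3 and 9(b), $\mathbf E_r\otimes\Lambda$ is obtained by base change from the case just treated. The two properties of $T$ survive derived base change. By generic perfection, the derived base change of $Q_r$ is a perfect module with support $N_r$. It is a quotient of $(\bigwedge^rB)^{\otimes2}\otimes\Lambda$, so it equals $Q_r\otimes\Lambda$. The assertions follow from the long exact sequence of the cone. ∎

## 5. Multiple points of order at most seven

The partitions not yet controlled will be excluded by examining a single point. Take $n=3$, and let $\mathfrak p$ be the generic point of $\Sigma_3$. The ring $A_{\mathfrak p}$ is regular of dimension $13$. The fiber over $\mathfrak p$ is local, and its equations begin with four general quadrics. It thus has Hilbert function $(1,3,2)$ and length $6$. By Lemma 4,
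$$(Q_6)_{\mathfrak p}=(A/\mathfrak F_5)_{\mathfrak p}\ \text{ is regular of dimension }7. \tag{6}$$

**Proposition 12.** *For $r\le6$ and every $n$, one has $\operatorname{pd}\mathbf E_r\le r$. Moreover, $\theta_6$ is surjective at $\mathfrak p$.*

*Proof.* The case $r=1$ is clear, and we use induction. By Proposition 8(a), the contribution of $L^{r-1}_r$ to (4) is at most
$$1+\binom{r-1}2-(r-1),$$
which is at most $r$ for $r\le6$. So it suffices to show that the functors $L^i_r$ vanish for $i\le r-2$.

By Proposition 10(b), a partition occurring in such a functor has $\lambda_3\ge4$. It also satisfies $|\lambda|\le\binom r2-i$ with $i\ge2$. This is impossible for $r\le5$. For $r=6$, the possibilities are
$$(4,4,4),\ (5,4,4),\ (4,4,4,1)\ \text{ in }L^2_6,\qquad (4,4,4)\ \text{ in }L^3_6 .$$
In particular (4) gives $\operatorname{pd}\mathbf E_6\le12$.

Localize at $\mathfrak p$. By Corollary 11, the higher homology of $\mathbf E_6$ has finite length. Since $12<13$, it vanishes by the acyclicity lemma, and $H_0(\mathbf E_6)$ has positive depth. By Corollary 11 again, the image of $\theta_6$ is $Q_6$, and it has finite colength. As $Q_6$ has depth at least $2$, this inclusion splits. Positive depth then forces $H_0(\mathbf E_6)=Q_6$. Thus $\theta_6$ is surjective at $\mathfrak p$, and $\operatorname{pd}\mathbf E_6=6$ there, by (6).

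By (3) and (4), $\operatorname{pd}\mathbf C_6\le6$ at $\mathfrak p$. Let $K$ be the fiber of $\mathbf C_6\to\mathbf G^5_6[-5]$. It is an extension of $\mathbf G^3_6[-3]$ by $\mathbf G^2_6[-2]$, and $\operatorname{pd}K\le6$. So $K$ is represented by a free complex in homological degrees $-3,\dots,6$. Its homology has finite length by Lemma 9(a). As $9<13$, the complex $K$ is exact.

The module $\Omega_{B/A}$ needs three generators over $\mathfrak p$. So if $(4,4,4)$ occurs in $L^i_6$, for $i=2$ or $3$, then $H_0(\mathbf G^i_6)$ surjects onto $\mathbb S_{(4,4,4)}(\Omega_{B/A})\ne0$. Since $H_{-3}(K)=H_0(\mathbf G^3_6)$, we get $L^3_6=0$. Then $\mathbf G^2_6$ is exact, so $(4,4,4)$ does not occur in $L^2_6$ either.

Now $L^2_6$ is homogeneous of degree $13$. So $\mathbf G^2_6$ is quasi-isomorphic to a sum of Schur complexes of a matrix with entries in the maximal ideal of $B_{\mathfrak p}$. Such a minimal complex is exact only if it is zero. Both remaining partitions are nonzero on $\mathbb C^{3|4}$, so $L^2_6=0$. ∎

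It remains to prove that $\theta_r$ is surjective everywhere. For $r\le3$, the next statement also follows from [AP].

**Proposition 13.** *For $r\le6$ and every $V$, one has $E_r=\operatorname{Alt}_r^2$.*

*Proof.* Write $E_r/\operatorname{Alt}_r^2=S\otimes D_r$, and suppose that a partition with $\ell$ rows occurs in $D_r$. Cauchy's formula gives $\ell\le r-1$. Haiman's theorem and Proposition 10(a) give $\ell\ge3$.

Take $V$ even of dimension $\ell$, and denote the $r$ points of $\mathbb A^\ell$ by $p_1,\dots,p_r$. The components of $\operatorname{Sym}(V\otimes\mathfrak h)$ with $\ell$ rows lie in the ideal $\mathfrak d$ of maximal minors of the matrix with columns $(1,p_k)$.

We claim that if $\ell\ge r-2$, every $g\in\mathfrak d$ vanishing on the diagonals lies in the ideal generated by $\operatorname{Alt}_r$. If $\ell=r-1$, then $\mathfrak d$ is generated by an alternating polynomial. If $\ell=r-2$, write $g=\sum g_ka_k$, where $a_k$ is the signed minor omitting the $k$-th column. On the diagonal $p_j=p_k$, we have $a_j=-a_k\not\equiv0$ and the other minors vanish. So $g_j=g_k$ there.

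Introduce a further point $z$, as in [Sc1]. The subspaces $z=p_k$ are coordinate subspaces for the coordinates $z,p_1-z,\dots,p_r-z$. Polynomials on such subspaces glue as soon as they agree pairwise. So there is a polynomial $h(p,z)$ with $h(p,p_k)=g_k$ for all $k$. Expanding $h$ in monomials $z^\gamma$ expresses $g$ as a combination of the alternating polynomials $\sum_ka_kp_k^\gamma$. This proves the claim.

If $g$ is also symmetric, averaging over $\mathfrak S_r$ gives $g\in\operatorname{Alt}_r^2$. Hence $\ell\le r-3$, and the only case left is $r=6$, $\ell=3$.

The cokernel of $\theta_6$ is $H_0(A\otimes S\otimes D_6)$. Filter this complex as in Lemma 9(a). If $\lambda$ has minimal degree in $D_6$, this cokernel surjects onto $\mathbb S_\lambda(\Omega_{B/A})$. Since $\lambda$ has three rows, this module is nonzero at $\mathfrak p$, contradicting Proposition 12. ∎

*Proof of Theorem 1(b).* Let $r\le6$. By Corollary 11, the higher homology of $\mathbf E_r$ is supported in codimension at least $13$, and $H_0(\mathbf E_r)$ has grade $r$. By Proposition 12 and the acyclicity lemma, $H_0(\mathbf E_r)$ is perfect. Its only associated prime is then $\eta_r$. By Proposition 13 it equals $Q_r$. Lemma 5 now shows that $A/\mathfrak F_{r-1}$ is perfect of grade $r$ for all $r\le7$. We conclude by Lemma 3 and generic perfection. ∎

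## 6. The case of eightfold points

**Proposition 14.** *If $n\ge14$ and $d_0=d$, then $\operatorname{Ext}^{11}_A(A/\mathfrak F_7,A)\ne0$. In particular, the generic scheme $N_8$ is not Cohen–Macaulay at the origin.*

*Proof.* Give $x_i$ degree $1$, give $\epsilon_i$ degree $d$, and give the coefficient of $x^\gamma$ in each $f_i$ degree $d-|\gamma|$. Then $A$ is positively graded, and all our complexes are graded. The module $B$ is resolved by $P(-d)\to P$, and $P$ has a basis in degrees $0,\dots,\sigma$, where $\sigma=n(d-1)$.

*Step 1: $\operatorname{Ext}^{10}_A(\mathbf C_7,A)\ne0$.* By Lemma 9(a), $\mathbf C_7$ is an iterated extension of complexes $B(-jd-u)[j-i]$. There is one for each basis vector of $L^i_7(V)$ having degree $j$ in the odd variables and degree $u$ in the even ones. By Proposition 8(a), $j+u\le21-i$.

Replace each copy of $B$ by its resolution. This gives a finite graded free complex $F\simeq\mathbf C_7$. The pieces with $i=6$ form a quotient complex $F'$, split in each degree. They have $j\le15$, so $F'$ vanishes in homological degrees $>10$.

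By Proposition 8(c), $L^6_7$ contains $\operatorname{Sym}^{15}$. Since there are at least $15$ odd variables, the pair $(j,u)=(15,0)$ occurs. So $F'_{10}$ has a basis element of degree $\sigma+16d$. Its dual is a nonzero cocycle in $\operatorname{Hom}_A(F,A)$, of degree $-\sigma-16d$.

A basis element of $F_9$ has degree at most
$$\sigma+(9+i)d+u\le\sigma+15d+21<\sigma+16d .$$
Hence $\operatorname{Hom}_A(F_9,A)$ is zero in degree $-\sigma-16d$, and the cocycle is not a coboundary.

*Step 2: $\operatorname{Ext}^{10}_A(Q_7,A)\ne0$.* By Proposition 12 and (4), $\operatorname{pd}\mathbf C_7^{\ge1}\le6$. So (3) and Step 1 give $\operatorname{Ext}^{10}_A(\mathbf E_7,A)\ne0$.

By Corollary 11, $H_j(\mathbf E_7)$ has grade at least $13$ for $1\le j\le3$, and at least $7$ for $j\ge4$. So $\operatorname{Ext}^{10-j}_A(H_j(\mathbf E_7),A)=0$ for all $j\ge1$. It follows that $\operatorname{Ext}^{10}_A(H_0(\mathbf E_7),A)\ne0$.

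Let $M$ be the image of $H_0(\mathbf E_7)$ in its localization at $\eta_7$. The maps $H_0(\mathbf E_7)\twoheadrightarrow M\hookleftarrow Q_7$ are isomorphisms outside $\Sigma_3$, which has codimension $13$. They therefore induce isomorphisms on $\operatorname{Ext}^{10}_A(-,A)$.

*Step 3.* By Section 5, $A/\mathfrak F_6$ is perfect of grade $7$. So (1) gives
$$\operatorname{Ext}^{11}_A(A/\mathfrak F_7,A)\simeq\operatorname{Ext}^{10}_A(Q_7,A)\ne0 .$$
This module is graded, so it is nonzero at the origin. ∎

**Remark 15.** Passing to the reduced structure does not repair the generic $N_8$. By Theorem 1(a) and Lemma 4, the ideal $\mathfrak F_7$ agrees with its radical outside $\Sigma_3$. So $\operatorname{Ext}^{11}_A(A/\sqrt{\mathfrak F_7},A)$ is nonzero too.

*Proof of Theorem 2.* Take $n=14$ and $d_0=d$, and let $Y\subset\mathcal Y$ be a general linear subspace of dimension $15$. The constant terms of $f_0,\dots,f_{14}$ are coordinates on $Y$. The only point over the origin is $x=0$, and near it the equations $f_i=0$ can be solved for these coordinates. So the generic map restricts to a finite germ $(\mathbb C^{14},0)\to(Y,0)$.

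The subspace $Y$ meets $\Sigma_4$ only at the origin. Each $N_r^\circ$ contains the origin, since it is stable under the grading. By Lemma 4, $N_r\cap Y$ has pure dimension $15-r$ for $r\le15$.

Let $M$ be the local ring of $N_8$ at the origin. Let $t$ be a basis of the linear forms vanishing on $Y$, and let $z$ be a system of parameters of the $7$-dimensional ring $M/tM$. Outside $\Sigma_3$, the ring $M$ is Cohen–Macaulay by Theorem 1(a). So the Koszul homology $H_{>0}(t;M)$ is supported on $\Sigma_3\cap Y$, which has dimension at most $2$.

Serre's formula for multiplicities as Koszul Euler characteristics then gives $e(t,z;M)=e(z;M/tM)$. If $M/tM$ were Cohen–Macaulay, this number would equal the length of $M/(t,z)M$. Then $M$ would be Cohen–Macaulay, contrary to Proposition 14. ∎

## 7. Link with parameterizations and their matrix representations

**Corollary 16** (counting multiple points). *Let $\phi$ be a finite multi-germ from $\mathbb C^{r-1}$ to $(\mathbb C^r,0)$ such that $N_r$ is supported at the origin. Assume that $r\le7$ or that the corank is at most $2$. Let $\phi_t$ be a perturbation whose $r$-fold points, for $t\ne0$, are normal crossings of $r$ smooth branches. Then their number is*
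$$\dim_{\mathbb C}\ \mathcal O_{\mathbb C^r,0}/\operatorname{Fitt}_{r-1}(\phi_*\mathcal O).$$

*Proof.* By Theorem 1, the scheme $N_r$ of the unfolding $(\phi_t,t)$ is a Cohen–Macaulay curve. It is finite, hence flat, over the $t$-line. Each normal crossing of $r$ branches contributes one reduced point to a fiber. ∎

Finally, consider a family of surface parameterizations $\mathbb P^2\dashrightarrow\mathbb P^3$ over a smooth affine variety $T$. Assume that its base ideal $I$ on $\mathbb P^2\times T$ is locally the unit ideal or generated by a regular sequence of length two. Let $M(\phi)_\nu$ be the matrix of syzygies of degree $\nu$, as in [BBC]. It presents the part of degree $\nu$ of the symmetric algebra of $I$. Let $Y\subset\mathbb P^3\times T$ be the open set over which the graph $\Gamma$ is finite.

**Corollary 17.** *For $\nu\gg0$ and every $r$, the minors of size $\binom{\nu+2}2-r+1$ of $M(\phi)_\nu$ define a subscheme of $Y$ that is Cohen–Macaulay wherever it has codimension $r$.*

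*Proof.* The graph is defined by the symmetric algebra, hence locally by three equations in $\mathbb P^2\times Y$. So $\pi:\Gamma\to Y$ satisfies $(\mathcal H)$ and has corank at most $2$. For $\nu\gg0$, the cokernel of $M(\phi)_\nu$ is $\pi_*\mathcal O_\Gamma(\nu)$. Since $\pi$ is finite, this sheaf is locally isomorphic to $\pi_*\mathcal O_\Gamma$. The minors therefore define $N_r$, and Theorem 1(a) applies. ∎
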